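\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, amsfonts}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}
\newtheorem*{prob}{Problem}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Si{\Sigma}
\def\De{\Delta}
\def\Om{\Omega}
\def\Ga{\Gamma}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{A cone theorem for non-projective toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a substitute for Mori's cone theorem which needs no projectivity. If $X\to Y$ is a toric resolution of a toric threefold and $K_X$ is not nef over $Y$, then some exceptional divisor has Picard number at most three. This bound is sharp. The proof writes a weighted sum of the combinatorial curvatures of the fan of $X$ as a sum of non-negative terms.

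The motivation is the open question whether every simplicial $2$-sphere underlies a toric manifold. We do not settle that question. We show that its relative version fails over every non-singular base and that its version in genus one fails. We also answer it affirmatively for infinitely many fullerenes with isolated pentagons, including $C_{60}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric manifold} is a compact non-singular toric variety. The cones of its fan form a simplicial sphere, called its underlying simplicial complex. Ishida, Fukukawa and Masuda \cite{IFM} introduced topological toric manifolds and used these spheres to compare them with toric manifolds. In every complex dimension $n\ge 4$ they found infinitely many spheres which underlie a topological toric manifold but no toric manifold. For $n=3$ they showed that every simplicial $2$-sphere underlies a topological toric manifold. Their argument follows Davis-Januszkiewicz \cite{DJ} and uses the four color theorem; see Choi-Kim \cite{CK} for a way to avoid that theorem. This leaves the following question (see \cite{Su}).

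\begin{prob}
Is every simplicial $2$-sphere the underlying simplicial complex of a toric manifold?
\end{prob}

Suyama \cite{Su} showed that the answer is yes for spheres with at most $18$ vertices. In the other direction, Delaunay \cite{De} proved that the sphere of a \emph{projective} toric threefold has a vertex of degree $3$ or $4$ (see also Ayzenberg \cite{Ay}). Her proof contracts an extremal ray supplied by toric Mori theory \cite{Re83}. The conclusion is false without projectivity, since the icosahedron underlies a toric manifold. Projectivity is likewise essential in Xie's recent factorization of toric birational morphisms of threefolds into blow-downs and flops \cite{Xi}.

We do not solve the Problem in this paper. Our main result is an obstruction of Mori type which holds whether or not the threefold is projective.

\begin{theo}[Corollary~\ref{coro:cone}] \label{theo:intro1}
Let $X\to Y$ be an equivariant birational morphism of compact toric threefolds with $X$ non-singular. If $K_X$ is not nef over $Y$, then some exceptional prime divisor has Picard number at most three. The same holds for toric resolutions of three-dimensional cusp singularities.
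\end{theo}

No assumption is made on the singularities of $Y$. For a projective morphism, Mori theory gives the bound two. In general the bound three cannot be lowered.

Theorem~\ref{theo:intro1} comes from an inequality. For a vertex $v$ of the sphere of $X$, let $d_v$ be its degree. The corresponding divisor $D_v$ has Picard number $d_v-2$. Let $\rho(v)\ge 1$ be the log discrepancy of $D_v$ with respect to the canonical model of $Y$, which is described in Section~\ref{sect:2}.

\begin{theo}[see Theorem~\ref{theo:main} for more details] \label{theo:intro2}
In the situation of Theorem~\ref{theo:intro1},
\[
2\sum_v (6-d_v)\Big(1-\frac1{\rho(v)}\Big)\ \ge\ \sum_i\Big(r_i-\frac1{r_i}\Big),
\]
where the $r_i$ are the indices of the singular points of a toric minimal model over $Y$. Equality holds if and only if $K_X$ is nef over $Y$.
\end{theo}

The individual curvatures $6-d_v$ have either sign, and Euler's formula only determines their sum. The theorem says that positive curvature must predominate where the discrepancy is large.

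There are two natural variants of the Problem. One may prescribe a toric manifold $Y$ and ask which subdivisions of its sphere come from toric manifolds over $Y$. One may also replace the sphere by a closed surface of another genus, in which case complete fans are replaced by the fans of Tsuchihashi's cusp singularities \cite{Ts}. Both variants have a negative answer.

\begin{theo}[Corollaries~\ref{coro:relative} and~\ref{coro:torus}] \label{theo:intro3}
\
\begin{enumerate}
\item Let $X\to Y$ be an equivariant birational morphism of three-dimensional toric manifolds. Suppose that it subdivides $t\ge1$ maximal cones and creates $p_k$ new vertices of degree $k$. Then
\[
3t<8\,(3p_3+2p_4+p_5).
\]
\item No triangulation of the torus with all degrees equal to $6$ comes from a toric resolution of a cusp singularity.
\end{enumerate}
\end{theo}

On the Problem itself we obtain a positive result. A \emph{fullerene} is a simple $3$-polytope whose facets are pentagons and hexagons. By Delaunay's theorem no projective toric manifold lies over a fullerene. The reductions of \cite{Su} need a vertex of degree at most $4$ or a ring of vertices of degree $5$, so they do not apply when the pentagons are pairwise disjoint.

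\begin{theo}[Corollary~\ref{coro:fullerene}]
Infinitely many fullerenes with pairwise disjoint pentagons, among them the truncated icosahedron $C_{60}$, are dual to underlying simplicial complexes of toric manifolds.
\end{theo}

The quantity $S(\psi)$ used in our proof is a stringy version of the Chern number $c_1c_2$. Identities for it go back to Libgober-Wood \cite{LW} and were developed for singular toric varieties by Batyrev-Schaller \cite{BS}. Lemma~\ref{lemm:terminal} is the toric case of a formula of Reid \cite{Re87}. As far as we know, two points are new. The first is that the difference between $S(\psi)$ and a weighted curvature sum is the integral of a non-negative quadratic form. The second is that the sign survives when $X$ does not dominate the canonical model of $Y$.

The paper is arranged as follows. Section~\ref{sect:2} fixes notation and treats complete fans and cusps together. Section~\ref{sect:3} proves an integral formula for piecewise linear functions on a non-singular fan, and Section~\ref{sect:4} evaluates one of its terms for terminal fans. The main theorem is proved in Section~\ref{sect:5}. Section~\ref{sect:6} derives the obstructions to realization, and Section~\ref{sect:7} constructs toric manifolds over fullerenes.

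\section{Fans and sails} \label{sect:2}

Put $N=\Z^3\subset\R^3$. We identify a ray of a fan with its primitive vector and call it a \emph{vertex}. Two-dimensional cones are called \emph{edges}, and three-dimensional simplicial cones are called \emph{triangles}. We work in one of the following two situations.

\medskip
\noindent
{\bf (I)} $\Si$ is a complete non-singular fan which subdivides a complete fan $\De$, and $X\to Y$ is the associated morphism. We put $\Om=\R^3\backslash\{0\}$ and $\Ga=\{1\}$. The maximal cones of $\De$ are called \emph{chambers}.

\medskip
\noindent
{\bf (II)} $\Om$ is an open convex cone containing no line. A subgroup $\Ga$ of $\GL(N)$ preserves $\Om$ and acts on $\Om/\R_{>0}$ freely and properly discontinuously with compact quotient. $\Si$ is a $\Ga$-invariant non-singular fan with support $\Om\cup\{0\}$ and finitely many orbits of cones. These data define a cusp singularity $Y$ and a resolution $X\to Y$, see \cite{Ts}. The only chamber is $\Om$.

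\medskip
In both cases $\Si$ decomposes the closed surface $F=(\Om/\R_{>0})/\Ga$ into triangles. In case (I) the surface $F$ is a sphere. For the Hilbert modular cusps of a totally real cubic field it is a torus. All fans and functions below are $\Ga$-invariant, all fans have finitely many orbits of cones, and all sums are taken over $\Ga$-orbits. Euler's formula reads
\begin{equation} \label{euler}
\sum_v(6-d_v)=6\chi(F).
\end{equation}

Let $\langle u,v\rangle$ be an edge of $\Si$, and let $y,z$ be the third vertices of the two triangles containing it. Since $\Si$ is non-singular,
\begin{equation} \label{wall}
y+z=c_{uv}\,v+c_{vu}\,u
\end{equation}
for some integers $c_{uv},c_{vu}$. The neighbors of $u$ project to a complete non-singular fan in $N/\Z u$. It defines a toric surface $D_u$ of Picard number $d_u-2$, which is the divisor attached to $u$ (its normalization in case (II)). The $-c_{uv}$ are the self-intersection numbers of the invariant curves of $D_u$. Hence, by \cite[\S2.5]{Fu},
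\begin{equation} \label{twelve}
\sum_{v}c_{uv}=3d_u-12,
\end{equation}
where $v$ runs over all neighbors of $u$.

By a \emph{piecewise linear function} we mean a continuous function $\psi\colon\Om\to\R_{>0}$ which is linear on the cones of some rational subdivision $\Si'$ of $\Si$. We call the two-dimensional cones of $\Si'$ \emph{walls}. For a wall $W$, let $n_W$ be a primitive integral linear form vanishing on $W$. Let $m$ and $m'$ be the linear forms which give $\psi$ next to $W$ on the sides $n_W<0$ and $n_W>0$ respectively. Then
\[
m'-m=\beta_W(\psi)\,n_W
\]
for a real number $\beta_W(\psi)$, which is independent of the sign of $n_W$. The function $\psi$ is concave across $W$ exactly when $\beta_W(\psi)\le0$. We define
\[
S(\psi):=\sum_W\beta_W(\psi)\int_We^{-\psi}.
\]
Here and below, Lebesgue measure on a rational subspace is normalized by the lattice points in it. The number $S(\psi)$ does not depend on $\Si'$. If $W=\langle u,v\rangle$ is non-singular, then $\int_We^{-\psi}=1/(\psi(u)\psi(v))$.

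For a simplicial fan $\Phi$, let $\psi_\Phi$ be the function which is linear on its cones and equal to $1$ at its vertices. For an edge $e$ of $\Si$, the number $\beta_e(\psi_\Si)=2-c_{uv}-c_{vu}$ is the degree of $-K_X$ on the corresponding curve. Thus $K_X$ is nef over $Y$ if and only if $\psi_\Si$ is concave on every chamber.

\begin{defi}
For a chamber $\tau$, let $\Theta_\tau$ be the convex hull of the non-zero lattice points of $\tau$. For $x\in\tau\cap\Om$ we set
\[
\rho(x):=\max\{t>0\mid x\in t\,\Theta_\tau\}.
\]
The level set $\{\rho=1\}$ is called the \emph{sail}.
\end{defi}

The definitions on two chambers agree on their common face. The sail is a locally finite union of bounded lattice polygons; in case (II) see \cite[\S1]{Ts}. So $\rho$ is piecewise linear. It is the smallest homogeneous function which is concave on every chamber and at least $1$ at all non-zero lattice points. The cones over the polygons form the fan of the canonical model of $Y$, and $\rho(v)$ is the log discrepancy of $D_v$ with respect to that model. In case (I) we have $\rho(v)=1$ for every vertex $v$ of $\De$, so $\rho(v)>1$ implies that $D_v$ is exceptional.

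\begin{lemm} \label{lemm:nef}
$K_X$ is nef over $Y$ if and only if $\rho=\psi_\Si$.
\end{lemm}

\begin{proof}
The function $\rho$ is concave on each triangle of $\Si$ and at least $1$ at its vertices, so $\rho\ge\psi_\Si$. The function $\psi_\Si$ takes positive integer values at the lattice points of $\Om$. If it is concave on every chamber, then $\psi_\Si\ge\rho$ by the minimality of $\rho$. The converse holds because $\rho$ is concave on every chamber.
\end{proof}

\section{An integral formula} \label{sect:3}

For a triangle $\sigma=\langle v_1,v_2,v_3\rangle$ of $\Si$ and a linear form $m$, write $m_i=m(v_i)$ and put
\[
Q_\sigma(m):=\frac12\sum_{i<j}(m_i-m_j)^2=\sum_im_i^2-\sum_{i<j}m_im_j.
\]
This quadratic form is non-negative. For a piecewise linear function $\psi$ we define its \emph{energy} by
\[
E(\psi):=\sum_\sigma\int_\sigma Q_\sigma(d\psi)\,e^{-\psi}\ \ge 0.
\]
If $\psi$ is linear on $\sigma$, then the term of $\sigma$ is $Q_\sigma(\psi)/(\psi(v_1)\psi(v_2)\psi(v_3))$.

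We attach a weight $q_W$ to each wall $W$ of $\Si'$. If $W$ lies in an edge of $\Si$, then $q_W:=1$. Otherwise $W$ passes through the interior of a unique triangle $\sigma$, and $q_W:=Q_\sigma(n_W)$. In the latter case the three integers $n_W(v_i)$ are not all equal. Therefore
\begin{equation} \label{q}
q_W\ge1\quad\text{for every wall $W$.}
\end{equation}

\begin{prop} \label{prop:formula}
Every piecewise linear function $\psi$ satisfies
\[
E(\psi)=2\sum_v\frac{d_v-6}{\psi(v)}+\sum_Wq_W\,\beta_W(\psi)\int_We^{-\psi},
\]
where $v$ runs over the vertices of $\Si$.
\end{prop}

\begin{proof}
Put $f=e^{-\psi}$. It decays exponentially on every cone, so the divergence theorem applies to the unbounded regions below. We write $\partial_x$ for the derivative in the direction of a vector $x$. Since $f$ is Lipschitz on an edge $e=\langle u,v\rangle$ of $\Si$,
\begin{equation} \label{ftc}
\int_e\partial_vf=-\int_0^\infty f(tu)\,dt=-\frac1{\psi(u)}.
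\end{equation}

Fix a triangle $\sigma=\langle v_1,v_2,v_3\rangle$. Let $B$ be the symmetric bilinear form with $B(m,m)=Q_\sigma(m)$. Define a vector field $V$ on the three-dimensional cones of $\Si'$ in $\sigma$ by requiring $n(V)=B(df,n)$ for every linear form $n$. On a cone where $\psi=m$ we have
\[
n(V)=-B(m,n)f\quad\text{and}\quad \operatorname{div}V=Q_\sigma(m)f.
\]
The flux of $V$ through a facet $W$ of such a cone is $\int_Wn(V)$, where $n$ is the primitive outward normal form. We apply the divergence theorem to each of these cones and add the results.

A wall $W$ passing through the interior of $\sigma$ occurs twice. Its total contribution is
\begin{equation} \label{inner}
\int_WB(m'-m,n_W)f=q_W\,\beta_W(\psi)\int_Wf.
\end{equation}

Next consider the side $e=\langle v_1,v_2\rangle$ of $\sigma$. The $v_3$-coordinate of $V$ is $\partial_{v_3}f-\frac12\partial_{v_1}f-\frac12\partial_{v_2}f$. By \eqref{ftc} the outward flux through $e$ is
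\begin{equation} \label{side}
-\int_e\partial_{v_3}f-\frac1{2\psi(v_1)}-\frac1{2\psi(v_2)},
\end{equation}
where the derivative is taken from inside $\sigma$.

Now we sum over all triangles. An edge $e=\langle u,v\rangle$ receives two terms \eqref{side}, one from each of its opposite vertices $y$ and $z$. Let $W\subset e$ be a wall, and choose the sign of $n_W$ so that $n_W(z)=1$. On $W$ we have
\[
-\partial_yf-\partial_zf=\big(m(y)+m'(z)\big)f=\big(m(y+z)+\beta_W(\psi)\big)f=-\partial_{y+z}f+\beta_W(\psi)f.
\]
The vector $y+z$ is tangent to $e$ by \eqref{wall}. Using \eqref{wall} and \eqref{ftc}, we find that the total contribution of $e$ is
\begin{equation} \label{edge}
\frac{c_{uv}-1}{\psi(u)}+\frac{c_{vu}-1}{\psi(v)}+\sum_{W\subset e}\beta_W(\psi)\int_Wf.
\end{equation}
The energy $E(\psi)$ is the sum of all the terms \eqref{inner} and \eqref{edge}. By \eqref{twelve}, the coefficient of $1/\psi(u)$ in this sum is $(3d_u-12)-d_u=2(d_u-6)$. This proves the proposition.
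\end{proof}

\begin{coro} \label{coro:24}
$S(\psi_\Si)=12\chi(F)$.
\end{coro}

\begin{proof}
We have $E(\psi_\Si)=0$, and we may take $\Si'=\Si$. Apply Proposition~\ref{prop:formula} and \eqref{euler}.
\end{proof}

The coarser fan $\De$ played no role in this section. So Corollary~\ref{coro:24} holds for every non-singular fan with support $\Om\cup\{0\}$.

\section{Terminal fans} \label{sect:4}

A triangle $\langle e_1,e_2,e_3\rangle$ is \emph{terminal} if the tetrahedron with vertices $0,e_1,e_2,e_3$ contains no other lattice point. Its \emph{index} is $|\det(e_1,e_2,e_3)|$. The edges of a terminal triangle are non-singular. A simplicial fan is terminal if all its triangles are. We use the following classical fact, due to White \cite{Wh} and Danilov \cite{Da}; see also \cite[\S2]{Xi}.

\medskip
\noindent
{\bf Terminal lemma.} \emph{Let $\langle e_1,e_2,e_3\rangle$ be a terminal triangle of index $r>1$. After renumbering the $e_i$, there is an integer $a$ with $0<a<r$ such that
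\[
w=\frac{e_1+ae_2+(r-a)e_3}{r}
\]
is a primitive lattice vector, and the three triangles obtained by replacing $e_1$, $e_2$ or $e_3$ by $w$ are terminal. Their indices are $1$, $a$ and $r-a$ respectively.}

\begin{lemm} \label{lemm:terminal}
Let $\Phi$ be a terminal fan with support $\Om\cup\{0\}$, and let $r_\sigma$ be the index of its triangle $\sigma$. Then
\[
S(\psi_\Phi)=12\chi(F)-\sum_\sigma\Big(r_\sigma-\frac1{r_\sigma}\Big).
\]
\end{lemm}

\begin{proof}
We use induction on $\sum_\sigma(r_\sigma-1)$. If this number is zero, then $\Phi$ is non-singular and Corollary~\ref{coro:24} applies.

Otherwise take a triangle of index $r>1$. Let $\Phi'$ be obtained by inserting the vector $w$ of the terminal lemma in it, and likewise in its $\Ga$-translates. Then $\Phi'$ is terminal and $\sum_\sigma(r_\sigma-1)$ drops by one. Let $\kappa$ be the function, linear on the cones of $\Phi'$, which is $1$ at the new vertices and $0$ at the old ones. Since $\psi_\Phi(w)=1+1/r$, we have
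\[
\psi_{\Phi'}=\psi_\Phi-\kappa/r.
\]
All edges of $\Phi$ and $\Phi'$ are non-singular, and $\beta_e(\psi_\Phi)=0$ on the new edges. Hence $S(\psi_\Phi)$ and $S(\psi_{\Phi'})$ are the sums of the numbers $\beta_e$ over the edges of $\Phi'$. These numbers depend linearly on the function, so
\begin{equation} \label{diff}
S(\psi_{\Phi'})-S(\psi_\Phi)=-\frac1r\sum_e\beta_e(\kappa).
\end{equation}

Put $(s_1,s_2,s_3)=(1,a,r-a)$, so that $rw=\sum_i s_ie_i$, and let $\{i,j,k\}=\{1,2,3\}$. The primitive form which vanishes on $\langle e_j,e_k\rangle$ takes the value $\pm s_i$ at $w$. So this side of the subdivided triangle contributes $1/s_i$ to $\sum_e\beta_e(\kappa)$.

Now consider the new edge $\langle w,e_i\rangle$. The linear form which gives $\kappa$ on $\langle w,e_i,e_j\rangle$ takes the value $r/s_k$ at $e_k$, while $\kappa(e_k)=0$. The primitive form which vanishes on $\langle w,e_i\rangle$ takes the value $\pm s_j$ at $e_k$. So this edge contributes $-r/(s_js_k)$. Altogether
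\[
\sum_e\beta_e(\kappa)=1+\frac1a+\frac1{r-a}-\frac{r(r+1)}{a(r-a)}=1-\frac{r^2}{a(r-a)}.
\]
The right hand side of \eqref{diff} is therefore
\[
\frac1a+\frac1{r-a}-\frac1r=\Big(r-\frac1r\Big)-\Big(a-\frac1a\Big)-\Big((r-a)-\frac1{r-a}\Big).
\]
Thus the formula for $\Phi'$ implies the formula for $\Phi$.
\end{proof}

Triangulate each polygon of the sail, using all of its lattice points as vertices. This can be done $\Ga$-equivariantly. Indeed, an element of $\Ga$ preserving a polygon fixes its barycenter and is therefore trivial. The cones over the resulting triangles form a fan $\Phi$ with $\psi_\Phi=\rho$. It is terminal because $\rho\ge1$ at all lattice points of $\Om$. It is the fan of a minimal model over $Y$. We denote the indices of its triangles by $r_1,r_2,\dots$. By Lemma~\ref{lemm:terminal},
\begin{equation} \label{Srho}
S(\rho)=12\chi(F)-\sum_i\Big(r_i-\frac1{r_i}\Big).
\end{equation}
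Note that $\Si$ need not subdivide $\Phi$, nor even the fan of the canonical model.

\section{The cone theorem} \label{sect:5}

\begin{theo} \label{theo:main}
In both situations {\rm(I)} and {\rm(II)},
\begin{equation} \label{main}
2\sum_v(6-d_v)\Big(1-\frac1{\rho(v)}\Big)=\sum_i\Big(r_i-\frac1{r_i}\Big)+E(\rho)+R,
\end{equation}
where
\[
R:=-\sum_W(q_W-1)\,\beta_W(\rho)\int_We^{-\rho}.
\]
Both $E(\rho)$ and $R$ are non-negative. If $K_X$ is nef over $Y$, then both vanish. Otherwise $E(\rho)>0$.
\end{theo}

\begin{proof}
Proposition~\ref{prop:formula} for $\psi=\rho$ gives
\[
E(\rho)=2\sum_v\frac{d_v-6}{\rho(v)}+S(\rho)-R.
\]
Substitute \eqref{Srho} for $S(\rho)$, and replace $12\chi(F)$ by $2\sum_v(6-d_v)$ using \eqref{euler}. This gives \eqref{main}.

A wall with $q_W\ne1$ passes through the interior of a triangle of $\Si$, and hence through the interior of a chamber. There $\rho$ is concave, so $\beta_W(\rho)\le0$. Together with \eqref{q} this shows $R\ge0$.

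If $K_X$ is nef over $Y$, then $\rho=\psi_\Si$ by Lemma~\ref{lemm:nef}, and $E(\rho)=R=0$.

Conversely, suppose that $E(\rho)=0$. The form $Q_\sigma$ vanishes only on the multiples of the linear form $\psi_\Si|_\sigma$. So the continuous function $\rho/\psi_\Si$ is constant on each three-dimensional cone of $\Si'$. Since $\Om$ is connected, it is a constant $a$. Evaluating at a vertex of $\Si$ gives $a\ge1$. Evaluating at a lattice point $x$ of the sail gives $1=a\,\psi_\Si(x)\ge a$. Hence $\rho=\psi_\Si$, and $K_X$ is nef over $Y$ by Lemma~\ref{lemm:nef}.
\end{proof}

\begin{coro} \label{coro:cone}
Suppose that $K_X$ is not nef over $Y$. Then the number of vertices $v$ of $\Si$ {\rm(}modulo $\Ga${\rm)} with $\rho(v)>1$ and $d_v\le5$ is greater than
\[
\frac16\sum_i\Big(r_i-\frac1{r_i}\Big).
\]
In particular, some exceptional divisor has Picard number at most three.
\end{coro}

\begin{proof}
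The right hand side of \eqref{main} is greater than $\sum_i(r_i-1/r_i)$. On the left hand side only vertices with $\rho(v)>1$ and $d_v\le5$ contribute positively. Each contributes less than $6$ because $d_v\ge3$.
\end{proof}

\begin{exam}
The following is the toric form of Hironaka's twisted blow-up, which is also one of the operations of \cite{Su}. Let $\De$ be complete and non-singular. Let $v$ be a vertex of $\De$ with neighbors $x_1,\dots,x_k$ in cyclic order, and put $w_i=v+x_i$. Divide each triangle $\langle v,x_i,x_{i+1}\rangle$ into
\[
\langle v,w_i,w_{i+1}\rangle,\quad\langle w_i,w_{i+1},x_{i+1}\rangle,\quad\langle w_i,x_i,x_{i+1}\rangle.
\]
The resulting fan is non-singular. Each new vertex $w_i$ has degree $5$ and $\rho(w_i)=2$. So $K_X$ is not nef over $Y$, and every exceptional divisor has Picard number exactly three. Hence Theorem~\ref{theo:intro1} is sharp.

Here the left hand side of \eqref{main} is $k$. On the right hand side, the three triangles above have energies $1/4$, $1/4$ and $1/2$, which add up to $1$ for each $i$.
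\end{exam}

\begin{exam}
Let $\De$ have one singular triangle $\langle e_1,e_2,e_3\rangle$, which is terminal of index $2$. Let $\Si$ be obtained by inserting $w=(e_1+e_2+e_3)/2$. Then $d_w=3$ and $\rho(w)=3/2$, so the left hand side of \eqref{main} is $2$. The right hand side is $(2-\frac12)+3\cdot\frac16=2$.
\end{exam}

\section{Obstructions to realization} \label{sect:6}

We first treat the relative version of the Problem. Suppose that we are in situation (I) and that $\De$ is non-singular. Then $\rho=\psi_\De$ and all $r_i$ are equal to $1$. Every vertex of $\Si$ which is not a vertex of $\De$ has integral $\rho(v)\ge2$. Let $p_k$ be the number of such new vertices of degree $k$, and let $t$ be the number of triangles of $\De$ which are subdivided in $\Si$.

\begin{coro} \label{coro:relative}
If $t\ge1$, then $3t<8\,(3p_3+2p_4+p_5)$.
\end{coro}

\begin{proof}
Let $\tau$ be a subdivided triangle of $\De$, and let $\sigma\subset\tau$ be a triangle of $\Si$. It contains at most two vertices of $\tau$. If it contains exactly one, then $\rho$ takes values $1,a,b$ at its vertices with $a,b\ge2$, and its energy is
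\[
\frac{(a-b)^2+(a-1)(b-1)}{ab}\ge\frac14.
\]
If it contains two, then the values are $1,1,b$ with $b\ge2$, and its energy is $(b-1)^2/b\ge1/2$. Each of the three vertices of $\tau$ lies in some such $\sigma$. So $\tau$ contributes at least $3/4$ to $E(\rho)$. By \eqref{main},
\[
0<\frac{3t}4\le2\sum_v(6-d_v)\Big(1-\frac1{\rho(v)}\Big).
\]
In particular some new vertex has degree at most $5$, and the last expression is less than $2\,(3p_3+2p_4+p_5)$.
\end{proof}

Thus the relative version fails over every non-singular $\De$. No proper subdivision of its sphere in which all new vertices have degree at least $6$ is realized by a non-singular subdivision of $\De$. One example is the subdivision of every triangle into $k^2$ small triangles, for any $k\ge2$.

The next corollary restricts how a toric manifold over a fullerene can be built from a simpler toric variety. Its bounds do not depend on the size of the fullerene.

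\begin{coro}
In situation {\rm(I)}, suppose that all vertices of $\Si$ have degree at most $6$. Then $\sum_i(r_i-1/r_i)<24$. If $\De$ is non-singular, then at most $31$ of its triangles are subdivided in $\Si$.
\end{coro}

\begin{proof}
The numbers $6-d_v$ are non-negative and add up to $12$. So the left hand side of \eqref{main} is less than $24$. For the second statement use the bound $E(\rho)\ge3t/4$ from the previous proof.
\end{proof}

We turn to cusps.

\begin{coro} \label{coro:torus}
In situation {\rm(II)}, suppose that every vertex of $\Si$ has degree at least $6$. Then $\Si$ is the fan over a triangulation of the sail, and $\chi(F)<0$. In particular, no triangulation of the torus with all degrees equal to $6$ comes from a toric resolution of a cusp singularity.
\end{coro}

\begin{proof}
By Corollary~\ref{coro:cone} and Lemma~\ref{lemm:nef} we have $\rho=\psi_\Si$, which is the first statement. In particular $\beta_e(\psi_\Si)\le0$ for every edge $e$. These numbers add up to $12\chi(F)$ by Corollary~\ref{coro:24}, so $\chi(F)\le0$.

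Suppose that $\chi(F)=0$. Then all $\beta_e(\psi_\Si)$ vanish, so all vertices of $\Si$ lie in one affine plane. Each vertex is then an interior point of the convex hull of its neighbors in that plane. Since $\Om$ contains no line, there is a linear form $h$ which is positive on $\overline\Om\backslash\{0\}$. We may choose it to be injective on $N$. Each sublevel set of $h$ in $\Om$ contains finitely many lattice points, so some vertex minimizes $h$. All neighbors of this vertex have larger values of $h$, which is a contradiction.
\end{proof}

\begin{rema}
Theorem~\ref{theo:main} gives information only when $\Si$ subdivides a coarser fan. Its proof uses the concavity of $\rho$ on convex chambers, and nothing plays this role on the whole sphere. This is why the Problem remains open.
\end{rema}

\section{Toric manifolds over fullerenes} \label{sect:7}

A path in a simplicial complex is \emph{induced} if no edge joins two of its vertices which are not consecutive.

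\begin{prop} \label{prop:paths}
Let $K$ be a simplicial $2$-sphere. Suppose that two vertices $p,q$ of $K$ are joined by $k\ge3$ induced paths which meet only at $p$ and $q$ and together contain all vertices of $K$. Then $K$ is the underlying simplicial complex of a toric manifold.
\end{prop}

\begin{proof}
Number the paths $P_1,\dots,P_k$ in their cyclic order around $p$. Choose a complete non-singular fan in $\Z^2$ with vertices $u_1,\dots,u_k$ in cyclic order, for instance by blowing up $\C P^2$. We assign vectors in $\Z^2\times\Z$ as follows:
\[
p\mapsto(0,-1),\qquad q\mapsto(0,1),\qquad\text{($j$-th inner vertex of $P_i$)}\mapsto(u_i,j).
\]

The paths cut $K$ into $k$ discs without interior vertices. Consider the disc between $P_i$ and $P_{i+1}$. Both paths are induced and contain $p$ and $q$. So each interior edge of the disc joins an inner vertex of $P_i$ to an inner vertex of $P_{i+1}$. Hence the disc has exactly one triangle at $p$ and one at $q$. Each remaining triangle has two consecutive inner vertices on one path and its third vertex on the other. In all cases the three assigned vectors span the lattice generated by $(u_i,0)$, $(u_{i+1},0)$ and $(0,1)$, which is $\Z^3$.

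Cut the wedge $\langle u_i,u_{i+1}\rangle\times\R$ by the affine plane through $(u_i,0)$ and $(u_{i+1},0)$ parallel to $(0,1)$. The section is a strip $[0,1]\times\R$. The inner vertices of the two paths lie in order on its two boundary lines. The interior edges of the disc become non-crossing segments across the strip, and they triangulate the region between the first and the last of them. The cones of the triangles at $p$ and $q$ meet the strip in the two remaining unbounded regions. So our cones subdivide the wedge.

Adjacent wedges induce the same subdivision on their common half-plane. We therefore obtain a complete non-singular fan with underlying simplicial complex $K$.
\end{proof}

\begin{rema}
Fans which project onto a plane fan with strips as fibers also form the base case in the proof of Oda's strong factorization conjecture in dimension three by Tschinkel-Zhang \cite[\S6]{TZ}. Proposition~\ref{prop:paths} is useful here because the paths may wind around the sphere any number of times.
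\end{rema}

For $k\in\{5,6\}$ and $\ell\ge6$ we define a simplicial $2$-sphere $K(k,\ell)$. Its vertices are $p$, $q$ and the pairs $(i,j)$ with $i\in\Z/k$ and $1\le j\le\ell$. For each $i$ there is a path
\[
P_i:\quad p,\ (i,1),\ (i,2),\ \dots,\ (i,\ell),\ q.
\]
The disc between $P_{i-1}$ and $P_i$ is triangulated by the following edges:
\begin{enumerate}
\item $(i,j)$ is joined to $(i-1,j+1)$ and to $(i-1,j+2)$, whenever these vertices exist;
\item $(i,1)$ is joined to $(i-1,1)$, and $(i,\ell)$ is joined to $(i-1,\ell)$.
\end{enumerate}
These $2\ell-1$ edges do not cross, and they form a triangulation of the disc.

\begin{coro} \label{coro:fullerene}
Each $K(k,\ell)$ is dual to a fullerene with $2k\ell$ vertices and pairwise disjoint pentagons, and $K(5,6)$ is dual to $C_{60}$. Each $K(k,\ell)$ is the underlying simplicial complex of a non-projective toric manifold.
\end{coro}

\begin{proof}
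The vertices $p$ and $q$ have degree $k$. The vertices $(i,2)$ and $(i,\ell-1)$ have degree $5$, and all other vertices have degree $6$. So $K(k,\ell)$ is dual to a fullerene, which has $2k\ell$ vertices by Euler's formula.

The neighbors of $p$ and $q$ have degree $6$. An edge between two pairs changes $j$ by at most $2$, and preserves $j$ only when $j=1$ or $j=\ell$. Since $(\ell-1)-2\ge3$, no two vertices of degree $5$ are adjacent. The only fullerene with $60$ vertices and pairwise disjoint pentagons is the truncated icosahedron.

The paths $P_i$ are induced and contain all vertices, so Proposition~\ref{prop:paths} applies. The resulting toric manifold is not projective by Delaunay's theorem \cite{De}.
\end{proof}

\end{document}
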